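\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\CC{{\bf C}}
\def\RR{{\bf R}}
\def\ZZ{{\bf Z}}
\def\g{\mathfrak g}
\def\p{\mathfrak p}
\def\n{\mathfrak n}
\def\kk{\mathfrak k}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{\Large\bf Local homogeneity of parabolic geometries\\ on compact complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
Let $G/P$ be a flag variety of dimension at least three. We prove that some compact complex manifold carries a regular normal holomorphic parabolic geometry of type $G/P$ which is not locally homogeneous, with exactly two exceptions: the types whose geometries are all flat for local reasons, and the variety of complete flags of $\CC^3$. This decides the local homogeneity conjecture of McKay type by type.

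In particular, in every dimension $n\geq 3$ there are holomorphic projective connections on compact manifolds which are homogeneous on no open set. There are also non-flat ones on compact manifolds without any holomorphic affine connection.

\section{Introduction}

The compact complex surfaces carrying a holomorphic affine or projective connection were determined by Inoue, Kobayashi and Ochiai~\cite{IKO,KO}, and their flat structures by Klingler~\cite{Kl}. Dumitrescu~\cite{D1} then showed that a normal holomorphic projective connection on a compact surface is always flat. His motivation was a conjecture of McKay, recorded in~\cite{D1}: a holomorphic parabolic geometry on a compact complex manifold should be locally homogeneous.

Later work on algebraic manifolds points in the same direction. Projective connections on projective threefolds are flat or come from translation invariant connections on tori~\cite{BD}, and parabolic geometries on manifolds of general type are classified in~\cite{M2}.

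The conjecture is really one question for each model $G/P$. For some models, listed in the simple case by Yamaguchi~\cite{Y}, even a germ of regular normal geometry is necessarily flat. We call these models {\it rigid}. Here we answer the question for every model of dimension at least three.

\begin{theorem}\label{main}
Let $G$ be a complex semisimple group of adjoint type and $P$ a parabolic subgroup containing no simple factor of $G$, with $\dim G/P\geq 3$.

i) If $G/P$ is rigid, or is the variety of complete flags of $\CC^3$, then every regular normal holomorphic geometry of type $G/P$ on a compact connected complex manifold is locally homogeneous.

ii) In every other case, some compact connected complex manifold carries a regular normal holomorphic geometry of type $G/P$ which is not locally homogeneous.

If $G$ has no factor of type $B_2$ or $G_2$, the example in (ii) can be chosen on a Hopf manifold, with all its local Killing fields annihilating a nonconstant meromorphic function. It is then locally homogeneous on no open set.
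\end{theorem}

Point (ii) covers, among others, projective, conformal and almost Grassmannian structures, contact projective structures, and $(2,3,5)$ distributions. For projective connections we obtain the following.

\begin{corollary}\label{proj}
Let $n\geq 3$.

i) Some Hopf manifold of dimension $n$ carries a normal holomorphic projective connection which is locally homogeneous on no open set.

ii) Over every curve of genus $g\geq 2$ there is a bundle of Hopf manifolds, of total dimension $n$, which carries non-flat normal holomorphic projective connections and no holomorphic affine connection.
\end{corollary}

The proof of flatness in~\cite{D1} treats separately the surfaces with an affine connection and those without one. The corollary shows that in higher dimension the conclusion fails in both classes. We do not solve the other problem raised in~\cite{D1}, the classification of all compact threefolds with a projective connection.

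Our examples are built from Kostant's harmonic vectors. Kruglikov and The~\cite{KT} used these vectors to construct homogeneous non-flat geometries. Erickson~\cite{Er} and Aldape~\cite{Al}, extending a conformal example of Frances~\cite{Fr}, divided such real geometries by a contraction to obtain closed manifolds. Those examples are locally homogeneous. We borrow the contraction, and we replace the homogeneous geometry by an explicit family depending on an arbitrary function of two variables, in the manner of the plane-fronted waves of general relativity. Parabolic geometries on Hopf manifolds were studied by McKay~\cite{M1}, who showed that the generic Hopf manifold carries only its flat projective connection. Ours are resonant. In rank two we also insert differentials on a curve of genus $g\geq 2$, an idea taken from the non-homogeneous affine connections of~\cite{D1}.

Section~\ref{local} recalls the definitions and constructs the local family. Section~\ref{hopf} treats Hopf manifolds. Section~\ref{curves} treats bundles over curves, and completes the proofs of Theorem~\ref{main}(ii) and Corollary~\ref{proj}. Section~\ref{path} proves Theorem~\ref{main}(i), using the flatness theorem of~\cite{D1}.

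\section{Definitions. Local models}\label{local}

Everything is holomorphic unless stated otherwise. We refer to~\cite{CS} for parabolic geometries.

Fix a maximal torus $T\subset P$ and simple roots $\alpha_i$ such that $\p$ contains the positive root spaces. Let $\p_+$ be the nilradical of $\p$. A simple root is {\it crossed} if it is a root of $\p_+$. The {\it degree} of a weight is the sum of its coefficients on the crossed roots. We choose root vectors $e_\nu$ such that $e_\nu$ and $e_{-\nu}$ are dual for the Killing form.

A geometry of type $G/P$ is a principal $P$-bundle with a Cartan connection $\omega$ with values in $\g$. Its curvature $d\omega+\frac12[\omega,\omega]$ is an equivariant function with values in $\Lambda^2\p_+\otimes\g$. The geometry is {\it regular} if this function has only components of positive degree. It is {\it normal} if this function lies in the kernel of Kostant's codifferential. Both conditions define $P$-submodules.

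A geometry is {\it locally homogeneous} if its local automorphisms act transitively. It amounts to the same to ask that its local Killing fields span every tangent space. The local Killing fields form a locally constant sheaf, so they extend globally on a simply connected manifold~\cite{Am,Gr,Me}. A geometry whose curvature vanishes at some points and not at others is not locally homogeneous.

\medskip
{\it Kostant's vectors.} Let $w=s_js_k$ be a product of two distinct simple reflections, and let $\Theta$ be the highest root of a simple factor of $\g$. Put
$$\alpha=\alpha_j,\qquad \beta=s_j(\alpha_k),\qquad \gamma=-w(\Theta),\qquad \mu=\alpha+\beta+\gamma .$$
Suppose that $\alpha$ and $\beta$ are roots of $\p_+$. By Kostant's theorem~\cite{Ko} (see~\cite{KT} for this formulation), the vector
$$\phi=e_\alpha\wedge e_\beta\otimes e_\gamma$$
is harmonic, and in particular is killed by the codifferential. These vectors generate the harmonic part of $\Lambda^2\p_+\otimes\g$ under the Levi factor of $P$.

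We call the pair $(w,\Theta)$ {\it admissible} if, in addition, $\mu$ has positive degree. A regular normal geometry with zero harmonic curvature is flat~\cite{CS}. Hence a non-rigid model has an admissible pair.

\medskip
{\it Coordinates on the open cell.} Fix an admissible pair. Consider the nilpotent subalgebras $\n'\subset\n\subset\n_-$, where $\n_-$ is the sum of all negative root spaces, $\n$ omits the root $-\alpha$, and $\n'$ omits $-\alpha$ and $-\beta$. Let $N'\subset N\subset N_-$ be the corresponding groups. Each has codimension one in the next, and is therefore normal in it.

The roots of $w(\n_-)$ are $\alpha$, $\beta$ and those of $\n'$, and $e_\gamma$ is central in $w(\n_-)$. Consequently
\begin{equation}\label{central}
[\n',e_\gamma]=0,\qquad [e_\alpha,e_\gamma]=0,\qquad [e_\alpha,\n']\subset\n' .
\end{equation}

Every $g\in N_-$ can be written uniquely as
$$g=\sigma(x,y)\,n',\qquad \sigma(x,y)=\exp(xe_{-\alpha})\exp(ye_{-\beta}),\qquad n'\in N'.$$
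Since $N_-\cap P\subset N'$, the functions $x$ and $y$ descend to the open cell $U=N_-P/P$. This cell is a vector space on which $T$ acts linearly, with weights the opposites of the roots of $\p_+$.

For $\xi\in\g$, let $\xi^\alpha$ and $\xi^\beta$ be its coefficients on $e_{-\alpha}$ and $e_{-\beta}$. Computing $g^{-1}dg$ gives, at $g\in N_-$,
\begin{equation}\label{dxdy}
dx(g\xi)=\xi^\alpha,\qquad dy(g\xi)=\xi^\beta+c\,\xi^\alpha ,
\end{equation}
where $c$ depends only on $n'$.

Let $f(x,y)$ be holomorphic on $O\times\CC$, with $O$ open in $\CC$. On $U_O=\{x\in O\}\subset U$ define the $\g$-valued $1$-form
$$A=-\Big(\int_0^y f(x,u)\,\Ad(\sigma(x,u))\,e_\gamma\,du\Big)\,dx .$$
On the preimage of $U_O$ in $G$, put
$$\omega_f=g^{-1}dg+\Ad(g^{-1})A .$$

\begin{proposition}\label{model}
Suppose that $\gamma$ is a root of $\n$. Then $\omega_f$ is a regular normal Cartan connection over $U_O$. Its curvature at the points of $N_-$ is $f(x,y)\,\phi$.
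\end{proposition}

\begin{proof}
The form $\omega_f$ is $P$-equivariant and agrees with the Maurer--Cartan form on the fibres. It is therefore enough to work at $g\in N_-$.

There $\Ad(g^{-1})A=s\,dx$ with $s\in\n$, so $\omega_f(g\xi)=\xi+\xi^\alpha s$. Since $s^\alpha=0$, this map of $\xi$ is invertible, and $\omega_f$ is a Cartan connection. By~(\ref{dxdy}) we also have $\omega_f^\alpha\wedge\omega_f^\beta=dx\wedge dy$.

Since $A$ is a multiple of $dx$, we have $[A,A]=0$. Using~(\ref{central}), the curvature form is
$$\Ad(g^{-1})\,dA=f\,dx\wedge dy\otimes \Ad(n')^{-1}e_\gamma=f\,\omega_f^\alpha\wedge\omega_f^\beta\otimes e_\gamma .$$
So the curvature function is $f\phi$, which is regular and normal.
\end{proof}

Let $L$ be the subgroup generated by $T$ and the root groups of $\pm\alpha$. It normalises $N$. For $\ell\in L$ and all but at most one $x\in\CC$, we can write
$$\ell\exp(xe_{-\alpha})=\exp(x'e_{-\alpha})\,b,\qquad b\in h\exp(\CC e_\alpha),\qquad h\in T .$$
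The map $x\mapsto x'$ is a M\"obius transformation, and $dx'=\alpha(h)^{-1}dx$. If $\ell\in T$, then $h=\ell$.

\begin{lemma}\label{equiv}
Suppose that $\ell\in L$ preserves $O$. Then it preserves $U_O$. If moreover $f\circ\ell=\mu(h)f$, then it preserves $\omega_f$.
\end{lemma}

\begin{proof}
For $n\in N$, the element $\ell$ sends $\exp(xe_{-\alpha})nP$ to $\exp(x'e_{-\alpha})(bnb^{-1})P$. By~(\ref{central}), $y\circ\ell=\beta(h)^{-1}y$ and $\Ad(b^{-1})e_\gamma=\gamma(h)^{-1}e_\gamma$. Since
$$dA=f\,dx\wedge dy\otimes\Ad(\exp(xe_{-\alpha})n)\,e_\gamma,$$
the hypothesis gives $\ell^*dA=\Ad(\ell)\,dA$.

Thus $\ell^*A-\Ad(\ell)A$ is a closed multiple of $dx$, and its coefficient depends only on $x$. This coefficient vanishes on $\{y=0\}$, so it is zero.
\end{proof}

\section{Hopf manifolds}\label{hopf}

Let $H$ be an element of the Lie algebra of $T$ on which all simple roots are positive. Then $t=\exp H$ is a linear contraction of $U$, and $(U\setminus\{0\})/\langle t\rangle$ is a Hopf manifold.

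Give $x$ and $y$ the weights $\alpha(H)$ and $\beta(H)$. By Lemma~\ref{equiv}, the geometry $\omega_f$ descends to this Hopf manifold as soon as $f$ is a weighted homogeneous polynomial of weight $-\mu(H)$.

\begin{proposition}\label{nowhere}
Suppose that there is an admissible pair $(s_js_k,\Theta)$ such that $\Theta$ involves a simple root other than $\alpha_j$ and $\alpha_k$. Then some Hopf manifold carries a regular normal geometry of type $G/P$ whose local Killing fields all annihilate a nonconstant meromorphic function.
\end{proposition}

\begin{proof}
Let $\mathfrak a$ be the sum of the negative root spaces whose roots involve a simple root other than $\alpha_j$ and $\alpha_k$. It is an ideal of $\n_-$ contained in $\n'$, and it contains $e_\gamma$. In particular Proposition~\ref{model} applies.

Take $\alpha_j(H)=\alpha_k(H)=1$, and let the other simple roots take the value $\tau$ on $H$. Then $m=\beta(H)$ is a positive integer, and $-\mu(H)$ is an increasing affine function of $\tau$. So for a large integer $r\geq 5$ we can choose $\tau>0$ with $-\mu(H)=mr$. Put
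$$f=y^r-x^{mr}.$$
The geometry $\omega_f$ and the meromorphic function $y/x^m$ descend to the Hopf manifold.

A local Killing field extends to a Killing field $V$ on $U$. Let $v$ be the value of $\omega_f$ on its lift to the Cartan bundle, and put $W=\Ad(g)v$, a function on $U$. The vanishing of the Lie derivative of $\omega_f$ reads
$$dW+[A,W]+\iota_V\,dA=0 .$$

Restrict this equation to a line $y\mapsto g=\sigma(x,y)n'$, with $x\neq0$ and $n'$ fixed. The form $A$ vanishes along the line, and $dA$ has values in $\mathfrak a$. Hence $W$ is equal to a constant $W_0$ modulo $\mathfrak a$, and $v=\Ad(g^{-1})W_0$ modulo $\mathfrak a$.

Since $({\rm ad}\,e_{-\beta})^4=0$, the coefficients $v^\alpha$ and $v^\beta$ are polynomials of degree at most $3$ in $y$. As $\omega_f=g^{-1}dg$ modulo $\mathfrak a$, formula~(\ref{dxdy}) gives the same bound for $V(x)$ and $V(y)$. So the function
$$x\,V(y)-m\,y\,V(x)$$
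is a polynomial of degree at most $4$ along the line.

On the other hand, $V$ is tangent to the zero set of the curvature. This set is the union of the $r$ hypersurfaces $y=\zeta x^m$, with $\zeta^r=1$. Our polynomial therefore has $r\geq5$ distinct roots, and vanishes identically. This means that $V(y/x^m)=0$.
\end{proof}

For $P^3(\CC)$ one can take $r=5$. The result is the projective class of the affine connection on $\CC^3$ whose only nonzero Christoffel symbol is given by
$$\nabla_{\partial_x}\partial_x=\big(x^{10}y-y^6/6\big)\,\partial_z .$$
It is invariant under the contractions $(x,y,z)\mapsto(\lambda x,\lambda^2y,\lambda^{14}z)$.

\begin{lemma}\label{cases}
Let $G/P$ be as in Theorem~\ref{main}(ii), and suppose that $G$ has no factor of type $B_2$ or $G_2$. Then Proposition~\ref{nowhere} applies.
\end{lemma}

\begin{proof}
The hypotheses exclude $A_1$, $A_1\times A_1$ and $A_2$, so $G$ has rank at least three.

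Suppose that $G$ has a factor $A_1$, and let $\Theta$ be its positive root. The flag variety of the remaining factors has dimension at least two. A two-dimensional Schubert cell in it provides $w=s_js_k$ such that $\alpha$ and $\beta$ are roots of $\p_+$. Then $\gamma=-\Theta$, and $\mu$ has degree at least $1$.

Suppose that $G$ has a factor $A_2$, and let $\Theta$ be its highest root. Take $\alpha_j$ crossed in this factor and $\alpha_k$ crossed in another one. Then $-\gamma$ is the other simple root of the factor $A_2$, and again $\mu$ has degree at least $1$.

Otherwise every factor has rank at least three, and any admissible pair will do.
\end{proof}

This proves Theorem~\ref{main}(ii) when there is no factor $B_2$ or $G_2$. The product of a regular normal geometry with a flag variety is regular and normal. So it remains to find examples for $G=B_2$ and $G=G_2$. In both cases we write $\alpha_1$ for the short simple root and $\alpha_2$ for the long one.

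\medskip
{\it The group $G_2$ with only $\alpha_2$ crossed.} Take $w=s_2s_1$. Then
$$\alpha=\alpha_2,\qquad\beta=\alpha_1+\alpha_2,\qquad\gamma=-3\alpha_1-\alpha_2,\qquad\mu=\alpha_2-2\alpha_1 ,$$
and the pair is admissible. With $\alpha_1(H)=\alpha_2(H)=1$ we have $-\mu(H)=1$, so we may take $f=x$. The resulting geometry on a Hopf manifold has curvature vanishing exactly on a hypersurface. It is not locally homogeneous.

\section{Bundles over a curve of genus $g\geq2$}\label{curves}

{\it Hopf bundles.} Fix an admissible pair with $\gamma$ a root of $\n$. Let $\Sigma$ be a compact curve of genus $g\geq2$. Write it as the quotient of the upper half-plane $O$ by a group $\Gamma$, which we lift to $SL(2,\RR)$. Through the homomorphism $SL(2,\CC)\to L$ attached to $\alpha$, the group $\Gamma$ acts on $U_O$, and the fibration $x:U_O\to O$ is equivariant. The fibres are copies of the vector space $N/(N\cap P)$, and $\Gamma$ preserves the zero section.

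\begin{proposition}\label{bundle}
Suppose that $\mu(\alpha^\vee)=2m$ with $m$ a positive integer. Suppose also that there is $H$ with $\alpha(H)=\mu(H)=0$, and $\nu(H)>0$ for every other root $\nu$ of $\p_+$. Then there is a bundle $X\to\Sigma$ of Hopf manifolds on which each $q\in H^0(\Sigma,K_\Sigma^m)$ defines a regular normal geometry of type $G/P$. Its curvature vanishes exactly above the zeros of $q$.
\end{proposition}

\begin{proof}
The element $t=\exp H$ commutes with $\Gamma$, preserves $x$ and contracts the fibres. Let $X$ be the quotient by $\Gamma\times\langle t\rangle$ of the complement of the zero section.

Write $q=f(x)\,dx^m$ on $O$. For elements of $\Gamma$ we have $\mu(h)=\alpha(h)^m$, so the condition of Lemma~\ref{equiv} is the invariance of $q$. For $t$, the condition holds because $\mu(t)=1$. Hence $\omega_f$ descends to $X$.
\end{proof}

A nonzero $q$ always has zeros, so its geometry is not locally homogeneous.

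Let $G$ be $B_2$ or $G_2$, with $\alpha_1$ crossed, and take $w=s_1s_2$. Then $\alpha=\alpha_1$ and $\gamma=-\alpha_2$. For $B_2$ we find $\beta=2\alpha_1+\alpha_2$ and $\mu=3\alpha_1$. For $G_2$ we find $\beta=3\alpha_1+\alpha_2$ and $\mu=4\alpha_1$. The proposition applies with $\alpha_1(H)=0$ and $\alpha_2(H)=1$. This settles four more models.

\begin{proof}[Proof of Corollary~\ref{proj}]
For $P^n(\CC)$, with $n\geq3$, only the first simple root $\alpha_1$ of $A_n$ is crossed. The element $w=s_1s_2$ gives $\mu=2\alpha_1-\alpha_3-\dots-\alpha_n$. The pair is admissible, and point (i) follows from Proposition~\ref{nowhere}.

Proposition~\ref{bundle} applies with $m=2$, $\alpha_2(H)=1$ and $\alpha_i(H)=0$ for $i\neq2$. The manifold $\pi:X\to\Sigma$ is then the quotient by a homothety of the vector bundle $J^{\oplus(n-1)}$ minus its zero section, where $J^{-2}=K_\Sigma$. So $K_X$ is the product of $\pi^*J^{-n-1}$ and a flat line bundle.

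An affine connection on $X$ would give a connection on $\pi^*J^{-n-1}$. Above a disc of $\Sigma$, its connection form extends across the zero section by Hartogs' theorem. Being invariant under the homothety, this form comes from the disc. Thus $J^{-n-1}$ would have a holomorphic connection, although its degree is nonzero.
\end{proof}

{\it Torus bundles.} The only model left is $B_2$ with only $\alpha_2$ crossed. This is the quadric of dimension three, and its geometries are the conformal structures.

\begin{proposition}
There is a family of two-dimensional complex tori over a compact curve whose total space carries a conformal structure which is not locally homogeneous.
\end{proposition}

\begin{proof}
Consider the elements of $SL(2,\ZZ[i])$ preserving the form $|z_1|^2-3|z_2|^2$, and let $\Gamma$ be a torsion-free subgroup of finite index. The form is anisotropic over ${\bf Q}(i)$, so the quotient $\Sigma_0$ of the disc of negative lines is compact. Its flat bundle with fibre $\CC^2$ contains the tautological line bundle $J_0$, and $J_0^2=K_{\Sigma_0}$.

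Let $\Sigma\to\Sigma_0$ be the double cover, inside the total space of $J_0$, defined by a $1$-form with simple zeros. Let $J\subset\mathcal E$ be the pull-backs to $\Sigma$ of $J_0$ and of the flat bundle. Then $K_\Sigma=J^3$ and $\mathcal E/J=J^{-1}$. The bundle $\mathcal W=S^2\mathcal E\otimes J$ is therefore an extension
\begin{equation}\label{ext}
0\to K_\Sigma\to\mathcal W\to\mathcal E\to0 .
\end{equation}
The discriminant defines a conformal structure on the fibres of $\mathcal W$. The line $K_\Sigma$ is isotropic, and its orthogonal projects onto $J\subset\mathcal E$.

The bundle $\mathcal E^*\simeq\mathcal E$ contains a flat lattice $\ZZ[i]^2$, and the quotient is a family of tori. Reglue this family by translations, using a cocycle $(t_{ab})$ of sections of $\mathcal E^*$. We get a compact threefold $\pi:X\to\Sigma$. Its cotangent bundle is the pull-back of the extension of $\mathcal E$ by $K_\Sigma$ with cocycle $(dt_{ab})$.

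The cokernel of
$$d:H^1(\Sigma,\mathcal E^*)\to H^1(\Sigma,K_\Sigma\otimes\mathcal E^*)$$
is the second cohomology group of an irreducible local system of rank two, so it is zero. We can thus choose $(t_{ab})$ to produce the extension~(\ref{ext}). Then $T^*X\simeq\pi^*\mathcal W$, and $X$ has a conformal structure.

Take a local coordinate $\xi$ on $\Sigma$ and flat coordinates $u,v$ on the fibres, such that $J$ is spanned by $\eta=du+\tau(\xi)\,dv$. The function $\tau$ is a local coordinate on $\Sigma_0$, so $\tau'$ vanishes exactly at the ramification points. The conformal structure is represented by $\eta^2+2\,d\xi\,(a\eta+b\,dv+c\,d\xi)$, where $a,b,c$ are functions of $\xi$ and $b$ does not vanish. After translating $u$ and $v$ by functions of $\xi$, and changing the coordinate $\xi$, this becomes
$$2\,d\xi\,dv+(du+\tau(\xi)\,dv)^2 .$$

Let $C$ be the Cotton tensor of this metric, seen as an endomorphism. The vanishing of ${\rm tr}\,C^2$ at a point is conformally invariant. In the coframe $(d\xi,dv,\eta)$ the only nonzero differential is $d\eta=\tau'\,d\xi\wedge dv$. So ${\rm tr}\,C^2$ is a universal polynomial in $\tau',\tau'',\tau'''$.

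The change $(\xi,v,\tau)\mapsto(s\xi,s^{-1}v,s\tau)$ preserves the metric and $\tau'$, and multiplies $\tau''$ and $\tau'''$ by $s^{-1}$ and $s^{-2}$. Hence this polynomial involves only $\tau'$, and can be computed with $\tau'$ constant. For a nonzero constant, the metric is a complexified Riemannian metric of the Heisenberg group, which is not conformally flat. It follows that ${\rm tr}\,C^2$ is a nonzero constant times $(\tau')^6$. It vanishes at some points of $X$ and not at others.
\end{proof}

The proof of Theorem~\ref{main}(ii) is complete.

\section{Path geometries}\label{path}

For rigid models, Theorem~\ref{main}(i) holds by definition. A regular normal geometry modelled on the flags of $\CC^3$ is a {\it path geometry}: a pair of line fields $E,F$ on a threefold $X$ which span a contact distribution. We must prove the following.

\begin{proposition}\label{flags}
A path geometry on a compact connected complex threefold $X$ is locally homogeneous.
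\end{proposition}

We use three classical facts.

\medskip
(a) The harmonic curvature consists of two sections
$$Q_1\in H^0(X,E^{-3}F^{-1}),\qquad Q_2\in H^0(X,E^{-1}F^{-3}).$$
If $Q_2=0$, each local leaf space $D$ of $F$ carries a canonical projective connection. The threefold $X$ is then locally the projectivised tangent bundle of $D$, and $E$ is the geodesic foliation~\cite{Ca,CS}. The Killing fields of $X$ are the lifts of the projective vector fields of $D$.

\medskip
(b) The curvature of a projective connection on a surface is Liouville's tensor $c=(L_1dx+L_2dy)\otimes(dx\wedge dy)$. If the geodesics are given by $y''=K^1y'+K^2(y')^2+K^3(y')^3$, with coefficients depending only on $y$, then
\begin{equation}\label{liouville}
L_1=-2K^1K^1_y,\qquad L_2=-K^1_{yy}-K^2K^1_y .
\end{equation}
If $c\not\equiv0$, a theorem of Lie says that the algebra $\kk$ of projective vector fields is $0$, $\CC$, the non-abelian algebra of dimension two, or $\mathfrak{sl}(2,\CC)$. In the last two cases it is transitive near a generic point. See~\cite[\S2.2]{BMM} for an account in real notation.

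\medskip
(c) For a holomorphic rigid geometric structure, the generic orbits of the Killing algebra are locally the common level sets of global meromorphic functions~\cite[Theorem 2.1 and its proof]{D2}. These functions are rational invariants of a jet of the structure. Applied to the jets of the projective connection in (a), the construction gives meromorphic functions on $X$ which are constant along $F$ and cut out the generic orbits in $D$.

\medskip
We also need a lemma on surfaces, which need not be K\"ahler.

\begin{lemma}\label{exact}
Let $\theta$ be a meromorphic $1$-form on a smooth compact complex surface $S$. If $d\theta$ or $\theta\otimes d\theta$ is holomorphic, then $d\theta=0$.
\end{lemma}

\begin{proof}
If $\theta\otimes d\theta$ is holomorphic, then $d\theta$ has no pole along the poles of $\theta$. So $d\theta$ is holomorphic in both cases. Its cohomology class vanishes outside the polar curves of $\theta$, and is therefore a linear combination of their classes. The closed $(0,2)$-form $\overline{d\theta}$ has zero integral on every curve. Hence $\int_S d\theta\wedge\overline{d\theta}=0$, and $d\theta=0$.
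\end{proof}

\begin{proof}[Proof of Proposition~\ref{flags}]
{\it Suppose first that $Q_1$ and $Q_2$ are both nonzero.} The product $Q_1^5Q_2$ is a section of the eighth power of
$$E^{-2}F^{-1}=\det(TX/F)^*\subset\Lambda^2T^*X .$$
Its eighth root is a holomorphic $2$-form on a desingularised ramified cover of $X$. By Stokes' formula, holomorphic $2$-forms on a compact threefold are closed.

In coordinates $(x,y)$ on a local leaf space of $F$, this form is $h^{1/8}dx\wedge dy$. So $h$ is constant along $F$, and the zero set of $Q_1Q_2$ is tangent to $F$. Exchanging $E$ and $F$, we see that it is also tangent to $E$. No surface is tangent to a contact distribution, so this set is empty.

Thus $E^3F$ and $EF^3$ are trivial, and $E$ and $F$ become trivial on a finite unramified cover. There, generators of $E$ and $F$ and their bracket form a global frame. Its structure functions are holomorphic, hence constant, and the geometry is locally homogeneous.

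\medskip
The flat case is clear. By symmetry, {\it we may now assume that $Q_2=0$ and $c\not\equiv0$.} Put $\mathcal N=TX/F$. We regard $c$ as a section of $\mathcal N^*\otimes\det\mathcal N^*$, and the elements of $\kk$ as local sections of $\mathcal N$. A compact irreducible surface in $X$ will be called {\it transversal} if it is not tangent to $F$. Near its generic point, it projects isomorphically to $D$. We argue according to the dimension of $\kk$.

\medskip
{\it 1. The case $\kk=0$.} By (c), $F$ has two independent meromorphic first integrals $I_1,I_2$. The closure of a general leaf is a compact curve tangent to $F$, hence is a leaf. Along this leaf $dI_1$ and $dI_2$ trivialise $\mathcal N^*$. By the contact condition, $[dI_1(E):dI_2(E)]$ is an unramified map from the leaf to $P^1(\CC)$. So the general leaf is rational.

These leaves have bounded area, being components of the general fibres of a meromorphic map. By Gromov compactness, every point of $X$ lies on a rational curve tangent to $F$. All leaves are therefore rational, and by Reeb stability they are the fibres of a submersion onto a compact surface. This surface carries a non-flat projective connection, contrary to the flatness theorem of~\cite{D1}.

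\medskip
{\it 2. The case $\dim\kk=1$.} A generator $V$ of $\kk$ is defined up to the multipliers of a character $\chi$ of $\pi_1(X)$. An {\it invariant of weight $d$} will mean a holomorphic function on the universal cover, with multipliers $\chi^d$, which is constant along $F$ and $V$.

A nonzero invariant $u$ has no zeros. Indeed, (c) gives a nonconstant meromorphic function $I$ which is constant along $F$ and $V$. On a modification of $X$, it factors through a map with connected fibres onto a compact curve. The closed form $du/u$ is proportional to $dI$, so it comes from this curve. Its residues are nonnegative and have sum zero, so they all vanish.

Let $\nabla$ be a local torsion-free connection on $D$ in the projective class. The section $k=V\wedge\nabla_VV$ does not depend on the choice of $\nabla$.

\smallskip
{\it Suppose that $k\not\equiv0$.} We claim that $k$ has no zeros, and that there is a nonzero invariant $u$ of nonzero weight $d$. If $c(V)\not\equiv0$, take $u=c(V)k$, of weight $4$.

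If $c(V)\equiv0$, view $c$ as a section of $\mathcal N\otimes(\det\mathcal N^*)^2$. Then $ck^2=uV$, with $u$ meromorphic and with multipliers $\chi^5$. If $V$ vanishes to order $m\geq0$ along a hypersurface, then $k$ vanishes there to an order $m'\geq3m$. So $u$ has no poles, and hence no zeros. It follows that $m\geq2m'\geq6m$, which gives $m'=0$. The claim is proved.

On a finite unramified cover, $Y=u^{-1/d}V$ is a global section of $\mathcal N$, and $Y\wedge\nabla_YY$ has no zeros. Choose for $\nabla$ the unique connection of the projective class for which $Y\wedge\nabla_YY$ is parallel. In the global frame $(Y,\nabla_YY)$, the coefficients of $\nabla$ are holomorphic functions on a compact manifold, hence constants. So $\nabla$ is locally homogeneous, which contradicts $\dim\kk=1$.

\smallskip
{\it Suppose that $k\equiv0$.} The endomorphism $\nabla V$ preserves the line of $V$. Let $\lambda$ be its eigenvalue on this line, and $\lambda'$ its eigenvalue on the quotient. These are meromorphic roots of a monic holomorphic polynomial, so they are holomorphic. The combination $u=\lambda-2\lambda'$ does not depend on $\nabla$, and is an invariant of weight $1$.

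In coordinates where $V=\partial_x$, formula~(\ref{liouville}) applies with $K^1=u$. As $c\not\equiv0$, the invariant $u$ is not constant. Since it has no zeros,
$$\Omega=\frac{c(V)}{2u}=du\wedge dx$$
is a nonzero holomorphic $2$-form on $X$.

By (c), there is a $V$-invariant meromorphic function on $X$ which is not constant along $F$. A component $S$ of its general level set is transversal and $V$-invariant. Define a meromorphic section $\theta$ of $\mathcal N^*$ over $S$ by $\theta(V)=u$ and $\theta(E)=0$, and regard it as a $1$-form on $S$. It is $V$-invariant, so $\theta=u\,dx+a(y)\,dy$ and $d\theta=\Omega$. On a resolution of $S$, this contradicts Lemma~\ref{exact}.

\medskip
{\it 3. A remark on the cases $\dim\kk\geq2$.} Near a generic point of $D$ there is a $\kk$-invariant area form. This is clear if $\dim\kk=2$. For $\mathfrak{sl}(2,\CC)$, the isotropy is nilpotent, because a semisimple isotropy would act with weights $\pm2$ and could not preserve $c$.

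So $c=\theta\otimes\Omega$, with $\theta$ and $\Omega$ invariant. For any invariant $1$-form $\theta$ and $V,V'\in\kk$ we have
\begin{equation}\label{mc}
d\theta(V,V')=\theta([V,V']).
\end{equation}

Suppose that $d\theta\neq0$. After rescaling, $c=\theta\otimes d\theta$, and this determines $\theta$ up to sign. By~(\ref{mc}), $(d\theta)^2=c([V,V'])/(V\wedge V')$ for independent $V$ and $V'$. Hence $(d\theta)^2$ is meromorphic on $X$, and $\theta$ is meromorphic on a ramified double cover.

On a resolution of the preimage of a transversal surface, $\theta\otimes d\theta$ would be holomorphic and nonzero. By Lemma~\ref{exact}, {\it if $d\theta\neq0$, then $X$ contains no transversal surface.}

\medskip
{\it 4. The case $\dim\kk=2$.} By (c), a general orbit of $\kk$ in $X$ is open in a compact surface $S$, which is transversal. So $d\theta=0$.

Choose a basis of $\kk$ with $[V_2,V_1]=V_1$. Then $\theta(V_1)=0$ and $\theta(V_2)$ is a constant, which we normalise to be $1$. The monodromy changes $V_2$ only by multiples of $V_1$. Hence $\Omega=c(V_2)$ is a holomorphic $2$-form on $X$, and $\theta=c/\Omega$ is meromorphic on $X$.

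Define a meromorphic $1$-form $\theta'$ on $S$ by $\theta'(E)=0$ and $\theta\wedge\theta'=\Omega$. It is invariant, and $\theta'(V_1)\neq0$. By~(\ref{mc}), $d\theta'$ is a nonzero constant multiple of $\Omega$. This contradicts Lemma~\ref{exact}.

\medskip
{\it 5. The case $\kk=\mathfrak{sl}(2,\CC)$.} Since $\kk$ is perfect, (\ref{mc}) gives $d\theta\neq0$. So $X$ has no transversal surface.

The generic isotropy in $D$ moves a generic tangent direction, so $\kk$ has an open orbit in $X$. Automorphisms of $\kk$ have determinant one. The exterior product of a basis of $\kk$ is therefore a nonzero global section $\Delta$ of $\Lambda^3TX$. It remains to show that $\Delta$ has no zeros.

Its zero divisor is tangent to $F$. If nonempty, it would define a $\kk$-invariant curve $C$ in some $D$. Let $o$ be a smooth point of $C$. We show that some nonzero element of $\kk$ has vanishing $1$-jet at $o$.

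If all of $\kk$ vanishes at $o$, its representation on $T_oD$ preserves the line $T_oC$, and so is trivial.

Otherwise the isotropy at $o$ is a Borel subalgebra, spanned by $h$ and $e$ with $[h,e]=2e$. Take coordinates with $C=\{y=0\}$. The linear part of $h$ has eigenvalue $2$ along $C$, and some eigenvalue $\kappa$ transversally. The linear part of $e$ is $a\,y\,\partial_x$, and $[h,e]=2e$ gives $a(\kappa-4)=0$. If $\kappa=4$, the flow of $-h$ contracts a neighbourhood of $o$, and the invariant covariant tensor $c$ vanishes. So $a=0$, and $e$ has vanishing $1$-jet.

But a nonzero projective vector field with vanishing $1$-jet forces flatness, by the argument of Nagano and Ochiai~\cite{NO}. In normal coordinates its flow is $z\mapsto z/(1+t\,l(z))$, with $l$ a nonzero linear form. Where ${\rm Re}\,l>0$, the flow and its differential tend to zero as $t\to+\infty$, so $c$ vanishes there. This is a contradiction.

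Hence $\Delta$ has no zeros, and the geometry is locally homogeneous.
\end{proof}

\bigskip
\noindent Keywords: holomorphic parabolic geometries, projective connections, Hopf manifolds, local Killing fields.

\noindent Mathematics Subject Classification: 53C10, 53B10, 53C56, 32J17.

\end{document}
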